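\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\allowdisplaybreaks

\def\bna{B_{\epsilon,n}(x)}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\val}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title[The Poisson law for Bowen balls]{Sharp conditions for Poisson distributed visits to Bowen balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the number of visits to Bowen balls for continuous maps of compact metric spaces. Suppose that the invariant measure is $\phi$-mixing at any rate, or $\alpha$-mixing at an exponential rate, and that the diameters $\gamma_N$ of the cylinders satisfy $\sum_N\gamma_N\frac{\log N}{N}<\infty$. We show that for almost every small radius and almost every centre the number of visits has a Poisson limit. Nothing is assumed about annuli or short returns. We also bound the Hausdorff measure of the set of exceptional radii. Examples show that the condition on the diameters, the bound on the exceptional set and the exponential rate are optimal.
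\end{abstract}

\maketitle

\section{Introduction}

In a chaotic system the number of visits to a small set $B$ during a time of order $1/\mu(B)$ is expected to be nearly Poisson distributed. For cylinder sets this is well understood. Pitskel~\cite{Pit} proved it for Markov chains and Axiom~A systems. Abadi and Vergne~\cite{AV} and Haydn and Psiloyenis~\cite{HP} treated $\phi$-mixing measures, and Abadi and Saussol~\cite{AS} obtained an exponential law for the suitably rescaled first entry time under $\alpha$-mixing with no rate. Compound Poisson limits for unions of cylinders are studied in~\cite{GHV,HPa}. Metric balls have to be approximated, and for this one needs to know that thin annuli have small measure (see e.g.~\cite{CC,KY}). Pawelec, Urba\'nski and Zdunik~\cite{PUZ} showed that every finite measure on $\mathbb R^d$ has such a property along most radii.

For Bowen balls the radius $\epsilon$ is fixed and the length $n$ tends to infinity. Their measure~\cite{BK} and their recurrence time~\cite{DW,Var} are both governed by the entropy. The strongest general results on their visiting statistics that we know of are those of Haydn and Yang~\cite{HY1,HY}. In~\cite{HY} the Poisson law is proved under three hypotheses: the measure is $\phi$-mixing with $\phi(k)=\mathcal O(k^{-2-\kappa})$, the diameters of the cylinders decay at least polynomially, and the annuli satisfy a uniform estimate matched to that decay. For exponentially $\alpha$-mixing measures, Proposition~1 of~\cite{HY} assumes in addition that short returns are negligible.

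Here we remove the rate of $\phi$-mixing, the annulus condition and the assumption on short returns, and we allow the diameters to decay logarithmically. The Poisson law then holds for all small radii outside a null set, which has Hausdorff dimension zero when the diameters decay as in~\cite{HY}. One might hope that it holds for every small radius, or whenever the diameters tend to zero, or under polynomial $\alpha$-mixing. We show that all three statements are false and that our hypotheses are the exact thresholds.

The results are stated in Section~\ref{results}. Section~\ref{recurrence} shows that returns before an exponentially large time are negligible. Section~\ref{blocking} contains a Poisson criterion that needs no mixing rate, and in Section~\ref{bowen} we deduce Theorems~\ref{main} and~\ref{single}. The examples are constructed in Sections~\ref{diameters} and~\ref{slow}.

\section{Main results}\label{results}

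Throughout, $T$ is a continuous map of a compact metric space $(X,d)$ and $\mu$ is an ergodic invariant Borel probability measure whose entropy $h$ satisfies $0<h<\infty$. We call $(X,T,\mu)$ a \emph{system}. Put $d_n(x,y)=\max_{0\le k<n}d(T^kx,T^ky)$, and let $\bna=\{y:d_n(x,y)<\epsilon\}$ be the \emph{Bowen ball}. For $B\subset X$ write
$$
W_{B,m}=\sum_{j=1}^m\chi_B\circ T^j,\qquad \tau_B(y)=\min\{j\ge1:T^jy\in B\}.
$$
A sequence of sets $B_n$ of positive measure is \emph{Poissonian} if
$$
\lim_{n\to\infty}\mu\big(W_{B_n,\lfloor t/\mu(B_n)\rfloor}=k\big)=e^{-t}\frac{t^k}{k!}
\qquad\text{for all }t>0,\ k\in\mathbb N_0 .
$$
A radius $\epsilon$ is \emph{regular} if $(\bna)_n$ is Poissonian for $\mu$-almost every $x$. We denote by $\cE$ the set of all other radii, the \emph{exceptional} ones. We call $\epsilon$ \emph{totally exceptional} if $(\bna)_n$ fails to be Poissonian for $\mu$-almost every $x$.

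In order to include invertible maps and towers, we allow the partition to live on an extension. A \emph{coding} of the system consists of a probability preserving map $(\Omega,F,\PP)$, a measurable map $\pi:\Omega\to X$ with $\pi F=T\pi$ and $\pi_*\PP=\mu$, and a finite or countable measurable partition $\cA$ of $\Omega$. The elements of $\cA^n=\bigvee_{j=0}^{n-1}F^{-j}\cA$ are the $n$-cylinders. We put
$$
\gamma_N=\sup_{A\in\cA^{2N}}\diam\pi(F^NA),
$$
which is a non-increasing sequence. In the setting of~\cite{HY} one has $\Omega=X$ and $\gamma_N\le\diam\cA^N$.

The coding is \emph{$\phi$-mixing}, \emph{reverse $\phi$-mixing} or \emph{$\alpha$-mixing} if
$$
|\PP(A\cap F^{-n-k}B)-\PP(A)\PP(B)|
$$
is at most $\phi(k)\PP(B)$, $\phi(k)\PP(A)$ or $\alpha(k)$ respectively, for all $n,k$, all $A\in\sigma(\cA^n)$ and all $B\in\sigma(\bigcup_j\cA^j)$. Here $\phi(k)$ and $\alpha(k)$ decrease to $0$. Our mixing hypothesis is the following.

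\medskip
\noindent\textbf{(M)} \emph{There is a coding with $\gamma_N\to0$ which is $\phi$-mixing, or reverse $\phi$-mixing, or $\alpha$-mixing with $\alpha(k)=\mathcal O(e^{-ak})$ for some $a>0$.}
\medskip

Let $\cH^s$ denote $s$-dimensional Hausdorff measure.

\begin{thm}\label{main}
Assume {\rm(M)}. Then there is an $\epsilon_0>0$ with the following property. If $0<s\le1$ and
\begin{equation}\label{series}
\sum_{N}\gamma_N^{\,s}\,\frac{\log N}{N}<\infty,
\end{equation}
then $\cH^s(\cE\cap(0,\epsilon_0))=0$. In particular, if \eqref{series} holds with $s=1$, then for Lebesgue almost every $\epsilon<\epsilon_0$ and $\mu$-almost every $x$
$$
\lim_{n\to\infty}\mu\big(W_{\bna,m}=k\big)=e^{-t}\frac{t^k}{k!},\qquad m=\Big\lfloor\frac t{\mu(\bna)}\Big\rfloor,
$$
for all $t>0$ and $k\in\mathbb N_0$.
\end{thm}

If $\gamma_N=\mathcal O((\log N)^{-p})$ with $p>2$, the small exceptional radii therefore form a set of dimension at most $2/p$. If $\gamma_N$ decays like any power of $N$, the dimension is zero. This applies to equilibrium states of H\"older potentials on nontrivial mixing Axiom~A basic sets, in any dimension~\cite{Bow}. It also applies to systems modelled by an aperiodic Young tower with exponential tails, for which $\gamma_N$ is exponentially small by~\cite[Section~4]{Y} and $\alpha(k)$ is exponentially small by~\cite{HY1}.

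A mild annulus condition ensures that a given radius is regular.

\begin{thm}\label{single}
Let $\mu$ be $\phi$-mixing, at any rate, with respect to a finite or countable partition $\cA$ of $X$ with $\diam\cA^N\to0$. Put
$$
\psi_N(\epsilon)=\sup_{z\in\operatorname{supp}\mu}\mu\big\{y:|d(y,z)-\epsilon|\le\diam\cA^N\big\}.
$$
Then every $\epsilon<\epsilon_0$ with $\sum_N\psi_N(\epsilon)\log N<\infty$ is regular.
\end{thm}

The hypotheses of Theorems~1 and~2 of~\cite{HY} give $\psi_N(\epsilon)=\mathcal O(N^{-p})$ for some $p>1$, so both are contained in Theorem~\ref{single}.

The next theorem is a converse to Theorem~\ref{main}, already for independent processes. Note that replacing $\gamma_N$ by $\max(\gamma_N,1/N)$ does not affect~\eqref{series}.

\begin{thm}\label{sharp}
Let $\Gamma_N>0$ decrease to $0$. In each of the following cases there is a system with a four-element partition $\cA$ of $X$ such that $\phi\equiv0$, $\diam\cA^N=\mathcal O(\Gamma_N)$, and the stated conclusion holds.\\
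(i) If $0<s\le1$, $\Gamma_N\ge1/N$ and $\sum_N\Gamma_N^s\frac{\log N}N=\infty$, then the totally exceptional radii have positive $\cH^s$-measure in every neighbourhood of $0$. For $s=1$ almost every $\epsilon\in(0,1)$ is totally exceptional.\\
(ii) However fast $\Gamma_N$ decays, every neighbourhood of $0$ contains uncountably many totally exceptional radii.
\end{thm}

Finally, no rate of $\alpha$-mixing slower than exponential is sufficient.

\begin{thm}\label{alpha}
Let $\beta_k$ decrease to $0$, and suppose that there is no $a>0$ with $\beta_k=\mathcal O(e^{-ak})$. Then there is a system with a countable partition $\cA$ of $X$ such that $\diam\cA^N\le2^{-N}$, $\alpha(k)=\mathcal O(\beta_k)$, and every $\epsilon\in(0,1]$ is totally exceptional.
\end{thm}

Theorem~\ref{alpha} concerns what follows from the mixing rate alone. It does not decide whether the Poisson law holds for a particular smooth map with polynomial mixing.

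\section{Short returns to dynamical balls}\label{recurrence}

Let $R_{\epsilon,n}(x)=\tau_{\bna}(x)$. By the theorems of Brin and Katok~\cite{BK} and of Downarowicz and Weiss~\cite{DW} (see also Varandas~\cite{Var}), for almost every $x$
$$
\lim_{\epsilon\to0}\lim_{n\to\infty}\frac1n|\log\mu(\bna)|
=\lim_{\epsilon\to0}\lim_{n\to\infty}\frac1n\log R_{\epsilon,n}(x)=h,
$$
where the inner limits may be read as $\liminf$ or as $\limsup$. The inner limits are monotone in $\epsilon$. They do not increase when $x$ is replaced by $Tx$, so they are almost surely constant. Hence for every $\delta>0$ there is an $r(\delta)>0$ such that for every $\epsilon\le r(\delta)$, almost every $x$ and all large $n$
\begin{equation}\label{BK}
e^{-(h+\delta)n}\le\mu(\bna)\le e^{-(h-\delta)n},\qquad R_{\epsilon,n}(x)\ge e^{(h-\delta)n}.
\end{equation}

\begin{proposition}\label{short}
Assume {\rm(M)}. There are $\epsilon_0>0$ and $b\in(0,h/5]$ such that for every $\epsilon<\epsilon_0$, almost every $x$ and all large $n$, the ball $B=\bna$ satisfies $e^{-2hn}\le\mu(B)\le e^{-hn/2}$ and
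$$
\mu\big(B\cap\{\tau_B\le e^{bn}\}\big)\le e^{-bn}\mu(B).
$$
\end{proposition}

We first estimate the set of all points whose orbit repeats itself early, and then localise to a typical ball. For metric balls this strategy goes back to Collet~\cite{Col}. The essential point in the next lemma is that its exponent does not depend on $\epsilon$.

\begin{lemma}\label{repeat}
Assume {\rm(M)}. There are $r,c>0$ and Borel sets $G_n\subset X$ such that\\
(i) for almost every $x$ one has $B_{r,n}(x)\subset G_n$ for all large $n$;\\
(ii) $\mu\{y\in G_n:d_n(y,T^jy)<r\}\le e^{-cn}$ for all large $n$ and all $j\ge n/2$.
\end{lemma}

\begin{proof}
Since $\mu$ is ergodic and $h>0$, it has no atoms. By compactness we can choose $r$ so that $10r\le r(h/2)$ and all balls of radius $7r$ have measure at most $\frac14$. Fix $L$ with $\gamma_L<r$ and a finite $r$-dense set $Z\subset X$. For every $A\in\cA^{2L}$ choose $z_A\in Z$ at distance less than $2r$ from all points of $\pi(F^LA)$. For $\omega\in\Omega$ put $y=\pi F^L\omega$, and put $\zeta_k=z_A$ if $F^k\omega\in A$. Then $y$ has law $\mu$ and $d(\zeta_k,T^ky)<2r$. Therefore
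\begin{equation}\label{names}
d_n(y,T^jy)<r\quad\Longrightarrow\quad d(\zeta_k,\zeta_{j+k})<5r\quad\text{for }0\le k<n.
\end{equation}

\noindent\textbf{The $\phi$-mixing cases.} Take $G_n=X$. Choose $g$ with $\phi(g)\le\frac14$, and put $q=2L+g$ and $I=\lfloor n/(2q)\rfloor$. The $2I$ times $iq$ and $j+iq$, $0\le i<I$, are at least $q$ apart, and the first group precedes the second. For every $z$ the event $\{d(\zeta_k,z)<5r\}$ has probability at most $\frac14$. Let $V=\{\zeta_{j+iq}=z_i\text{ for }0\le i<I\}$. Using $\phi$-mixing $I$ times, each time to remove the earliest event, we get
$$
\PP\Big(\bigcap_{i<I}\{d(\zeta_{iq},z_i)<5r\}\cap V\Big)\le2^{-I}\PP(V).
$$
Summing over $(z_i)\in Z^I$ gives (ii). For reverse $\phi$-mixing we fix the values at the first group of times and remove the latest event each time.

\medskip
\noindent\textbf{The $\alpha$-mixing case.} Choose $\kappa\in(0,\frac14)$ with $|Z|^\kappa\le e^{a/8}$. Put $m=\lfloor\kappa n\rfloor$ and
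$$
G_n=\{y:\mu(B_{9r,m}(y))\le e^{-hm/2}\}.
$$
If $y\in B_{r,n}(x)$ then $B_{9r,m}(y)\subset B_{10r,m}(x)$, so (i) follows from~\eqref{BK}. For $w\in Z^m$ let
$$
C_w=\{\zeta_k=w_k\text{ for }k<m\},\qquad C_w^*=\{d(\zeta_k,w_k)<5r\text{ for }k<m\}.
$$
Both sets lie in $\sigma(\cA^{m+2L})$. If $C_w$ contains a point for which $y\in G_n$, then $\pi F^L$ maps $C_w^*$ into $B_{9r,m}(y)$, and so $\PP(C_w^*)\le e^{-hm/2}$. We sum over these $w$. By~\eqref{names} the measure in (ii) is at most
$$
\sum_w\PP(C_w\cap F^{-j}C_w^*)\le e^{-hm/2}+|Z|^m\alpha(j-m-2L)=e^{-hm/2}+\mathcal O(e^{-an/8}).
$$
This proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{short}]
Put $b=\frac15\min(c,h)$ and $\epsilon_0=\frac12\min(r,r(b/2))$, and let $\epsilon<\epsilon_0$. By~\eqref{BK}, for almost every $x$ and all large $n$ we have the stated bounds on $\mu(B)$, and also
\begin{equation}\label{doubling}
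\mu(B_{2\epsilon,n}(x))\le e^{bn}\mu(\bna).
\end{equation}
Let $E_n$ be the set of $y\in G_n$ such that $d_n(y,T^jy)<r$ for some $j\in[n/2,e^{bn}]$. By Lemma~\ref{repeat}, $\mu(E_n)\le e^{-4bn}$ for large $n$.

Let $Y_n$ be the set of $x$ which satisfy \eqref{doubling} and $\mu(\bna\cap E_n)>e^{-bn}\mu(\bna)$. Choose a maximal family of disjoint balls $B_{\epsilon,n}(x_i)$ with $x_i\in Y_n$. It is finite by compactness, and the balls $B_{2\epsilon,n}(x_i)$ cover $Y_n$. Hence
$$
\mu(Y_n)\le e^{bn}\sum_i\mu(B_{\epsilon,n}(x_i))\le e^{2bn}\mu(E_n)\le e^{-2bn}.
$$
By the Borel--Cantelli lemma, $\mu(B\cap E_n)\le e^{-bn}\mu(B)$ for almost every $x$ and all large $n$.

It remains to show that $B\cap\{\tau_B\le e^{bn}\}\subset E_n$. Let $y\in B\cap T^{-j}B$ with $1\le j\le e^{bn}$. If $j<n/2$, then for $k<n-j$ both $T^kx$ and $T^{k+j}x$ are at distance less than $\epsilon$ from $T^{k+j}y$. This gives $R_{2\epsilon,\lceil n/2\rceil}(x)<n/2$, which contradicts~\eqref{BK} for large $n$. So $j\ge n/2$. Since $y\in G_n$ and $d_n(y,T^jy)<2\epsilon<r$, we obtain $y\in E_n$.
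\end{proof}

\section{A Poisson criterion for $\alpha$-mixing systems}\label{blocking}

In this section $W$ and $\tau$ refer to $(\Omega,F,\PP)$. We use the classical blocking method (cf.~\cite{Lea,AS}). The number of blocks stays fixed as $n\to\infty$, which is why no mixing rate is needed.

\begin{proposition}\label{criterion}
Let $\PP$ be $\alpha$-mixing, and let $V_n\subset\Omega$ have measures $p_n>0$. Suppose that there are subsets $U_n\subset V_n$ with $U_n\in\sigma(\cA^{M_n})$, $M_n\ge1$, such that\\
(a) $M_np_n\to0$ and $\PP(U_n)/p_n\to1$;\\
(b) $\limsup_np_n^{-1}\PP(U_n\cap\{\tau_{U_n}\le t/p_n\})\le t$ for every $t>0$.\\
Then $(V_n)$ is Poissonian.
\end{proposition}

\begin{proof}
Fix $t>0$ and $K\in\mathbb N$. We omit the index $n$. Put $m=\lfloor t/p\rfloor$ and $g=M+\lceil p^{-1/2}\rceil$, so that $gp\to0$. Take $K$ consecutive blocks of length $\lfloor m/K\rfloor$ in $[1,m]$ and delete the last $g$ times from each. Let $S_i$ be the number of visits to $U$ in the rest of the $i$th block, and let $J_i=\min(S_i,1)$. Then $\EE S_i\to t/K$ and
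$$
\PP\Big(W_{V,m}\ne\sum_iS_i\Big)\le m\PP(V\setminus U)+K(g+1)p\to0.
$$
The difference $S_i-J_i$ counts the visits that are followed by another one in the same block. By (b),
$$
\EE(S_i-J_i)\le\frac mK\,\PP\big(U\cap\{\tau_U\le m/K\}\big)\le\frac{t^2}{K^2}+o(1).
$$
So, with $q=\EE J_1$, both $\PP(\sum S_i\ne\sum J_i)$ and $|Kq-t|$ are at most $t^2/K+o(1)$.

Each of the $2^K$ joint probabilities of $(J_1,\dots,J_K)$ differs from the product of its marginals by at most $K\alpha(g-M)$, which tends to $0$. The binomial law with parameters $K,q$ is within total variation distance $Kq^2\le t^2/K$ of the Poisson law with mean $Kq$. Altogether, the law of $W_{V,m}$ is within $3t^2/K+o(1)$ of the Poisson law with mean $t$. Now let $K\to\infty$.
\end{proof}

The same deletion of gaps shows that the counts in finitely many disjoint time intervals are asymptotically independent. Thus in Theorems~\ref{main} and~\ref{single} the rescaled visiting times converge to a Poisson process.

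The next lemma lets us check (b) in either direction of time.

\begin{lemma}\label{reversal}
For every measurable set $U$ and all integers $1\le D\le J$,
$$
\PP(U\cap\{\tau_U\le J\})\le\PP(U\cap\{\tau_U\le D\})+\min(P^+,P^-),
$$
where
$$
P^+=\PP\Big(U\cap\bigcup_{D<j\le J}F^{-j}U\Big),\qquad
P^-=\PP\Big(F^{-J}U\cap\bigcup_{D<j\le J}F^{-(J-j)}U\Big).
$$
\end{lemma}

\begin{proof}
The bound with $P^+$ is clear. The sets $\bigcup_{j=1}^JF^{-j}U$ and $\bigcup_{j=0}^{J-1}F^{-j}U$ have the same measure. Adjoining $U$ to the first gives the same set as adjoining $F^{-J}U$ to the second. Hence
$$
\PP(U\cap\{\tau_U\le J\})=\PP\Big(F^{-J}U\cap\bigcup_{j=1}^JF^{-(J-j)}U\Big).
$$
Split the union at $j=D$, and apply the same identity with $D$ in place of $J$ to the first part.
\end{proof}

\section{The Poisson law for Bowen balls}\label{bowen}

Let $\epsilon_0$ and $b$ be as in Proposition~\ref{short}, and put
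$$
D(n)=\lfloor e^{bn}\rfloor,\qquad N(n)=\lfloor D(n)/4\rfloor,\qquad\delta_n=\gamma_{N(n)}.
$$
Theorem~\ref{main} will be deduced from the following statement. As in~\cite{HY1,HY}, we approximate the Bowen ball from inside by cylinders of exponential length. The error, however, is compared with a shell of the Bowen ball itself instead of with ordinary annuli.

\begin{thm}\label{general}
Assume {\rm(M)} and let $\epsilon<\epsilon_0$. Then $(\bna)_n$ is Poissonian for almost every $x$ that satisfies
\begin{equation}\label{shell}
\lim_{n\to\infty}\frac{\mu(B_{\epsilon-\delta_n,n}(x))}{\mu(\bna)}=1.
\end{equation}
\end{thm}

\begin{proof}
Let $x$ satisfy \eqref{shell} and the conclusion of Proposition~\ref{short}. Write $B=\bna$, $p=\mu(B)$, $D=D(n)$, $N=N(n)$ and $M=n+2N$. The visits to $V=(\pi F^N)^{-1}B$ have the same law as the visits to $B$. Let $U$ be the union of the $M$-cylinders contained in $V$.

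The image of an $M$-cylinder under $\pi F^N$ has $d_n$-diameter at most $\gamma_N$. So $U$ contains $(\pi F^N)^{-1}B_{\epsilon-\delta_n,n}(x)$, and $\PP(U)/p\to1$. Moreover $Mp\le Me^{-hn/2}\to0$. This is condition (a) of Proposition~\ref{criterion}.

For (b) we use Lemma~\ref{reversal} with $J=\lfloor t/p\rfloor$. By Proposition~\ref{short},
$$
\PP(U\cap\{\tau_U\le D\})\le\mu(B\cap\{\tau_B\le D\})=o(p).
$$
The unions in $P^\pm$ have measure at most $t$. They are separated from $U$, respectively $F^{-J}U$, by a gap $g=D-M$, and $g\ge D/3$ for large $n$. In the three cases of (M) we obtain
$$
P^-\le p\,(t+\phi(g)),\qquad P^+\le p\,(t+\phi(g)),\qquad P^+\le pt+\alpha(g)
$$
respectively. In the last case $\alpha(g)=\mathcal O(e^{-aD/3})=o(p)$, since $p\ge e^{-2hn}$. Thus (b) holds in every case.
\end{proof}

We now show that \eqref{shell} holds for most radii. A related use of monotonicity in the radius, for shrinking metric balls, is made in~\cite{PUZ}.

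\begin{proof}[Proof of Theorem~\ref{main}]
The sum of $\frac{\log N}N$ over $N(n-1)<N\le N(n)$ is asymptotic to $b^2n$, and $\gamma_N\ge\delta_n$ in this range. So \eqref{series} implies
\begin{equation}\label{summable}
\sum_nn\,\delta_n^s<\infty.
\end{equation}
Let $\cE'$ be the set of $\epsilon<\epsilon_0$ for which \eqref{shell} fails on a set of $x$ of positive measure. It is a Borel set because $(\epsilon,x)\mapsto\mu(\bna)$ is Borel. By Theorem~\ref{general} it contains $\cE\cap(0,\epsilon_0)$.

Suppose that $\cH^s(\cE')>0$. By Frostman's lemma~\cite[Theorem~8.8]{Mat} there is a nonzero finite measure $\nu$, supported on a compact subset of $\cE'$, with $\nu(I)\le|I|^s$ for all intervals $I$. Choose $\epsilon_1>0$ so that its support lies in $[2\epsilon_1,\epsilon_0)$.

Fix $x$ and put $f_n(\epsilon)=-\log\mu(\bna)$. For almost every $x$ and all large $n$ this function is non-increasing and left continuous on $[\epsilon_1,\epsilon_0]$, with values in $[0,2hn]$. Let $\theta_n$ be the measure on $[\epsilon_1,\epsilon_0)$ given by $\theta_n([u,v))=f_n(u)-f_n(v)$. Once $\delta_n\le\epsilon_1$, Fubini's theorem gives
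$$
\int\big(f_n(\epsilon-\delta_n)-f_n(\epsilon)\big)\,d\nu(\epsilon)
=\int\nu\big((u,u+\delta_n]\big)\,d\theta_n(u)\le2hn\,\delta_n^s.
$$
By \eqref{summable} the non-negative integrand on the left tends to $0$ for $\nu$-almost every $\epsilon$. Thus \eqref{shell} holds for $\nu\times\mu$-almost every $(\epsilon,x)$. This is impossible, since $\nu$ is carried by $\cE'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{single}]
Here $\Omega=X$ and (M) holds. Let $x\in\operatorname{supp}\mu$ be as in Proposition~\ref{short}, and write $B=\bna$, $p=\mu(B)$ and $\psi_N=\psi_N(\epsilon)$. Let $B_N^-$ be the union of the $(n+N)$-cylinders contained in $B$, and $B_N^+$ the union of those that meet $B$. If such a cylinder meets both $B$ and its complement, then for some $k<n$ all its points satisfy $|d(T^ky,T^kx)-\epsilon|\le\diam\cA^N$. Hence
$$
\mu(B_N^+\setminus B_N^-)\le n\psi_N.
$$
Since $\psi_N$ is monotone, the hypothesis gives $\psi_NN\log N\to0$. For fixed $\eta>0$ and $N=\lceil\eta/p\rceil$ we have $n=\mathcal O(\log N)$, and therefore $n\psi_N=o(p)$. Letting $\eta\to0$ slowly, we find $N_n$ with $N_np\to0$ and $n\psi_{N_n}=o(p)$. So $V_n=B$ and $U_n=B^-_{N_n}$ satisfy condition (a) of Proposition~\ref{criterion}.

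It suffices to prove (b) with $B$ in place of $U_n$. Apply Lemma~\ref{reversal} to $B$, with $D=D(n)$ and $J=\lfloor t/p\rfloor$. The first term is $o(p)$ by Proposition~\ref{short}. The union in $P^-$ is contained in
$$
\bigcup_{D<j\le J}T^{-(J-j)}B^+_{\lfloor j/2\rfloor}\in\sigma(\cA^{J-g}),\qquad g=\lfloor D/2\rfloor-n.
$$
The open set $B$ is a countable union of cylinders, so the mixing inequality applies to it and yields
$$
\frac{P^-}p\le\phi(g)+Jp+n\sum_{j>D}\psi_{\lfloor j/2\rfloor}
\le\phi(g)+t+\frac1b\sum_{j>D}\psi_{\lfloor j/2\rfloor}\log j=t+o(1).
$$
This proves (b).
\end{proof}

\section{Exceptional radii for Bernoulli measures}\label{diameters}

In this section we prove Theorem~\ref{sharp}. The Poisson law will fail because the rate of visits depends on a slowly varying event. Clustering produced by small changes of a partition is familiar from Downarowicz and Lacroix~\cite{DL}. Here the partition is fixed and we design the metric.

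\begin{lemma}\label{obstruction}
Let $(B_n)$ be Poissonian with $\mu(B_n)\to0$, and let $\Phi_n$ be sets with $\mu(\Phi_n\triangle T^{-1}\Phi_n)=o(\mu(B_n)^2)$. Then $\mu(B_n\cap\Phi_n)/\mu(B_n)-\mu(\Phi_n)\to0$.
\end{lemma}

\begin{proof}
We omit the index $n$. Let $m=\lfloor t/\mu(B)\rfloor$ and $W=W_{B,m}$. Then
$$
\Big|\int_\Phi W\,d\mu-m\mu(B\cap\Phi)\Big|\le\sum_{j=1}^m\mu(\Phi\triangle T^{-j}\Phi)\le m^2\mu(\Phi\triangle T^{-1}\Phi)\to0.
$$
If $Z$ is Poisson with mean $t$, then $\int|W-t|\,d\mu=2\int(t-W)^+d\mu+o(1)$ converges to $\EE|Z-t|\le\sqrt t$. Hence $\limsup|\mu(B\cap\Phi)/\mu(B)-\mu(\Phi)|\le t^{-1/2}$ for every $t$.
\end{proof}

\subsection{The metric}

The construction depends on numbers $\lambda_j$ with $\lambda_0=1$ and $0<\lambda_{j+1}\le\lambda_j/2$, on an infinite set $\cI$ of integers $i\ge5$, and on integers $r_i\in[2i,3i]$ for $i\in\cI$. For a finite or infinite binary word $w=w_0w_1\cdots$ put
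$$
\val w=\sum_jw_j(\lambda_j-\lambda_{j+1}).
$$
The intervals $[\val w,\val w+\lambda_r]$ of the words of length $r$ have disjoint interiors and are ordered lexicographically. Extending a word gives a subinterval.

Let $\Sigma=\{0,1\}^{\mathbb N_0}$ carry the fair coin measure, let $\Omega=\Sigma\times\Sigma$ carry the product measure, and write $F$ for the shift on either space. Put $\ell_i=2^{40\cdot2^i}$, and let $\xi_i(u)$ be the majority symbol among $u_{\ell_i},\dots,u_{3\ell_i}$. If $\xi_i(u)\ne\xi_i(Fu)$, then the $2\ell_i$ symbols common to the two windows are evenly split. Therefore
\begin{equation}\label{majority}
\PP(\xi_i\ne\xi_i\circ F)\le\ell_i^{-1/2}.
\end{equation}

Let $q(u,u')=\min\{k:u_k\ne u_k'\}$, with $q(u,u)=\infty$. We define $a:\Sigma\times\Sigma\to[0,1]$ as follows. Put $a(u,u)=\val u$. If $q=q(u,u')$ is finite, let $i=\lfloor\log_2\max(q,1)\rfloor$.
\begin{itemize}
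\item If $i\notin\cI$ or $u_i=0$, put $a(u,u')=\val{u_0\cdots u_{i-1}}$.
\item If $i\in\cI$ and $u_i=1$, let $c_1\cdots c_i$ be the $i$-digit binary expansion of $q-2^i$, with the leading digit first. Form the word
\begin{equation}\label{word}
w=u_0\cdots u_{i-1}\,0\,c_1\cdots c_i\,u_{i+1}\cdots u_{r_i-i}
\end{equation}
of length $r_i+1$. Put $a(u,u')=\val w$ if $\xi_i(u)=\xi_i(u')$, and $a(u,u')=\val w+\lambda_{r_i+1}$ otherwise.
\end{itemize}
Apart from the comparison of the $\xi_i$, only the common prefix of $u$ and $u'$ is used, so $a$ is symmetric. Put $D_0=1$, $D_\infty=0$ and
$$
D_N=\max\Big(\lambda_{\lfloor\log_2N\rfloor},\ \sup\{\lambda_{r_i}:i\in\cI,\ 3\ell_i\ge N\}\Big),\qquad N\ge1.
$$
The numbers $D_N$ are positive and decrease to $0$.

\begin{lemma}\label{properties}
(i) $|a(u,u')-a(u,u'')|\le D_{q(u',u'')}$.\\
(ii) If $q(u,u')<q(u,u'')$, then $a(u,u')\le a(u,u'')$.
\end{lemma}

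\begin{proof}
(i) We may assume that $N=q(u',u'')$ is finite and positive. If $q(u,u')\ge N$, then also $q(u,u'')\ge N$, and both values lie in the interval of the first $\lfloor\log_2N\rfloor$ symbols of $u$. If $q(u,u')<N$, then $q(u,u'')=q(u,u')$. The two values can then differ only if $i\in\cI$ and $\xi_i(u')\ne\xi_i(u'')$. This forces $3\ell_i\ge N$, and the difference is at most $\lambda_{r_i+1}$.

(ii) If both pairs have the same $i$, then either the values are equal or the first word \eqref{word} precedes the second lexicographically. Otherwise let $i$ belong to the first pair. Then $a(u,u')\le\val{u_0\cdots u_i}\le a(u,u'')$.
\end{proof}

For $\omega=(u,v)$ and $\omega'=(u',v')$ put
\begin{align*}
\rho(\omega,\omega')&=\max\big(D_{q(u,u')},\ a(u,u')\,|v_0-v_0'|\big),\\
d(\omega,\omega')&=\sup_{k\ge0}\min\big(D_k,\ \rho(F^k\omega,F^k\omega')\big).
\end{align*}
The function $D_{q(u,u')}$ is an ultrametric. If $v_0\ne v_0'$, then for any third point $v_0''$ equals one of them, and Lemma~\ref{properties}(i) gives the triangle inequality for $\rho$. So $\rho$ and $d$ are pseudometrics. If $\omega,\omega'$ lie in the same $N$-cylinder, then $\rho(F^k\omega,F^k\omega')\le D_{N-k}$ for $k<N$, and hence $d(\omega,\omega')\le D_{\lceil N/2\rceil}$. Moreover, $d(\omega,\omega')<D_k$ implies $d(F\omega,F\omega')\le D_k$.

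It follows that the metric quotient $X$ of $(\Omega,d)$ is compact and that $F$ induces a continuous map $T$ on it. The quotient only forgets the symbols $v_k$ for which $F^ku=000\cdots$. Setting these symbols equal to $0$ identifies $X$ with a forward invariant Borel subset of $\Omega$ of full measure. Let $\mu$ be the product measure and $\cA$ the partition according to $(u_0,v_0)$. Then $h=\log4$, $\phi\equiv0$ and
\begin{equation}\label{diam}
\diam\cA^N\le D_{\lceil N/2\rceil}.
\end{equation}

\subsection{The exceptional radii}

\begin{proposition}\label{bad}
Let $e\in\Sigma$ contain infinitely many ones and satisfy
\begin{equation}\label{divergence}
\sum_{i\in\cI,\ e_i=0}4^i2^{-r_i}=\infty.
\end{equation}
Then $\epsilon=\val e$ is totally exceptional.
\end{proposition}

\begin{proof}
Let $L=\min\{k:D_k<\epsilon\}$, let $x=(u,v)$, and put $S=n+2L-2$. By the definition of $d$, a point $(u',v')$ lies in $B=\bna$ exactly when $q(u,u')\ge S$ and $v_j'=v_j$ for all $j\le S-L$ with $a(F^ju,F^ju')\ge\epsilon$. The fibre of $B$ over $u'$ thus has measure
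$$
f(u')=2^{-\#\{0\le j\le S-L\,:\ a(F^ju,F^ju')\ge\epsilon\}}\qquad\text{if }q(u,u')\ge S,
$$
and $f(u')=0$ otherwise. In particular $4^{-S}\le\mu(B)\le2^{-S}$. Let $Q=\{u':q(u,u')=S\}$. By Lemma~\ref{properties}(ii), every value of $f$ on $Q$ is at least every value on $\{q(u,u')>S\}$. These two sets have the same measure, so
\begin{equation}\label{half}
\int_Qf\ge\tfrac12\mu(B).
\end{equation}

\noindent\textbf{Choice of $n$.} For $i\in\cI$ with $e_i=0$, let $Z_i$ be the number of positions $k\in[2^i,\frac32 2^i)$ at which the word
$$
e_0\cdots e_{i-1}\,1\,e_{2i+1}\cdots e_{r_i}
$$
begins in $u$. This word has length $l=r_i-i+1$, so $\EE Z_i=4^{i-1}2^{-r_i}\le1$. Two occurrences at distance $j<l$ have joint probability at most $2^{-l-j}$, and occurrences further apart are independent. Hence $\EE Z_i^2\le3\EE Z_i+(\EE Z_i)^2$, and the Cauchy--Schwarz inequality gives $\PP(Z_i>0)\ge\frac14\EE Z_i$. The variable $Z_i$ depends only on the coordinates in $[2^i,2^{i+1})$, so the $Z_i$ are independent. By \eqref{divergence}, for almost every $u$ we have $Z_i>0$ for infinitely many $i$. By \eqref{majority} and the Borel--Cantelli lemma, we may also assume that for all large $i$ the value $\xi_i(F^ju)$ is the same for all $j\le2^{i+2}$.

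Take a large $i$ with $Z_i>0$, and let $k$ be a position counted by $Z_i$. Choose $n$ so that $S-k-2^i$ is the integer with binary expansion $e_{i+1}\cdots e_{2i}$. Then $k\le S-L$ and $S<2^{i+2}$, whence $\mu(B)\ge\ell_i^{-1/5}$. For $u'\in Q$ the word \eqref{word} of the pair $(F^ku,F^ku')$ is $w=e_0\cdots e_{r_i}$, and $\val w<\epsilon\le\val w+\lambda_{r_i+1}$. Therefore
\begin{equation}\label{switch}
a(F^ku,F^ku')\ge\epsilon\iff\xi_i(F^ku')\ne\xi_i(u)\qquad\text{for }u'\in Q.
\end{equation}

\noindent\textbf{The slowly varying event.} Let $\Phi=\{u':\xi_i(u')=\xi_i(u)\}$, which we also regard as a subset of $X$. It has measure $\frac12$, and $\mu(\Phi\triangle T^{-1}\Phi)=o(\mu(B)^2)$ by~\eqref{majority}. Let $\iota$ flip all the symbols $u'_j$ with $\ell_i\le j\le3\ell_i+S$. This involution preserves the measure and the set $Q$. For $j\le S$ it flips $\xi_i(F^ju')$ and leaves $\xi_{i'}(F^ju')$ unchanged for all $i'\ne i$.

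Let $H$ be the set of $u'$ for which $q(u,u')\ge\ell_i$ or $\xi_i(F^ju')$ is not constant in $j\le S$. This set is $\iota$-invariant, and its measure is at most $2^{-\ell_i}+S\ell_i^{-1/2}=o(\mu(B))$. Let $u'\in\Phi\setminus H$. Then $\iota$ does not change $q(u,u')$, and for all $j\le S$ it turns the equality $\xi_i(F^ju')=\xi_i(F^ju)$ into an inequality. Hence $f(\iota u')\le f(u')$. If moreover $u'\in Q$, then \eqref{switch} gives $f(\iota u')\le\frac12f(u')$, and so $f-f\circ\iota\ge\frac13(f+f\circ\iota)$ at $u'$. Together with \eqref{half} this yields
$$
\mu(B\cap\Phi)-\mu(B\setminus\Phi)=\int_\Phi(f-f\circ\iota)\ge\frac13\int_Qf-2\mu(H)\ge\Big(\frac16-o(1)\Big)\mu(B).
$$
Thus $\mu(B\cap\Phi)/\mu(B)\ge\frac7{12}-o(1)$ along a sequence of lengths $n\to\infty$. By Lemma~\ref{obstruction}, applied along this sequence, $(\bna)_n$ is not Poissonian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
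(i) Put $\lambda_j=2^{-j/s}$,
$$
r_i=\max\big(2i,\lceil-s\log_2\Gamma_{6\ell_i}\rceil\big),\qquad\cI=\{i\ge5:r_i\le3i\}.
$$
The sum of $\frac{\log N}N$ over $6\ell_i\le N<6\ell_{i+1}$ is $\mathcal O(4^i)$, so $\sum_i4^i\Gamma_{6\ell_i}^s=\infty$. We have $4^i2^{-r_i}\ge\min(1,\frac124^i\Gamma_{6\ell_i}^s)$, and the terms with $r_i>3i$ have a finite sum. Hence $\sum_{i\in\cI}4^i2^{-r_i}=\infty$. As these terms are bounded, almost every $e\in\Sigma$ satisfies the hypotheses of Proposition~\ref{bad}.

The law $\nu$ of $\val e$ satisfies $\nu(I)\le C|I|^s$ for all intervals $I$, and it charges every neighbourhood of $0$. For $s=1$ it is Lebesgue measure on $[0,1]$. This gives the statements about the radii. Finally, $\lambda_{\lfloor\log_2N\rfloor}\le2/N\le4\Gamma_{2N}$, and $\lambda_{r_i}\le\Gamma_{6\ell_i}\le\Gamma_{2N}$ whenever $3\ell_i\ge N$. By \eqref{diam}, $\diam\cA^N\le4\Gamma_N$.

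(ii) Take $\cI=\{i\ge5\}$ and $r_i=2i$, and let $\lambda_j$ decrease so fast that $\lambda_j\le\Gamma_{6\ell_j}$ for $j\ge1$. Then $D_N\le\Gamma_{2N}$ for $N\ge2$. Proposition~\ref{bad} applies to every $e$ with infinitely many zeros and infinitely many ones.
\end{proof}

\section{Clustering for subexponentially $\alpha$-mixing systems}\label{slow}

In this section we prove Theorem~\ref{alpha}. The process will contain rare stretches in which a long word is written twice. Inside these stretches it is exponentially easier to shadow a given orbit, so they carry most of the measure of a typical Bowen ball. We may assume that $\beta_k\le1$.

\subsection{The space}

Let $Y$ consist of the symbols $(l,v)$, with \emph{level} $l\in\mathbb N$ and \emph{sign} $v\in\{-1,0,1\}$, together with one point of level $\infty$. Put $d_Y((l,v),(l,v'))=2^{-l}|v-v'|$, and give points of different levels $l<l'$ the distance $2^{1-l}$. This is a compact metric space. Let $T$ be the shift on $X=Y^{\mathbb N_0}$, with the metric
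$$
d(x,y)=\sup_{k\ge0}\min\big(2^{-k},d_Y(x_k,y_k)\big).
$$
The partition $\cA$ according to $x_0$ satisfies $\diam\cA^N\le2^{-N}$.

Let $\mathcal P_l$ be the finite partition of $Y$ whose atoms are the single symbols of level less than $l$, the whole of level $l$, and the union of all higher levels. Suppose that $2^{-l}<\epsilon\le2^{1-l}$ and $N=n+l-1$. Let $P(x)$ be the set of $y$ such that $y_k$ and $x_k$ lie in the same atom of $\mathcal P_l$ for all $k<N$. Then $\bna$ equals
$$
B(x)=\{y\in P(x):\text{there is no }k<N\text{ with }\{x_k,y_k\}=\{(l,1),(l,-1)\}\}.
$$
For given $l$ and $N$ there are only finitely many such sets.

\subsection{The measure}

Let $l_1,l_2,\dots$ take every value in $\mathbb N$ infinitely often. We construct stationary processes $y^i=(y^i_k)_{k\in\mathbb Z}$, and denote by $\mu_i$ the law of $(y_k^i)_{k\ge0}$. The symbols $y^0_k$ are independent, and equal to $(l,1)$ with probability $2^{-l}$. Stage $i$ has parameters $\kappa=\kappa_i\in(0,\frac12)$ and $N=N_i$, and we put $l=l_i$ and $p=p_i=\beta_{26N}/N^2$. It uses new independent randomness and has two steps.

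\emph{Noise.} Let the $\eta_k$ be independent, equal to $1$ and to $-1$ with probability $\kappa$ each, and to $0$ otherwise. If $y_k^{i-1}$ has level $l$ and $\eta_k\ne0$, replace its sign by $\eta_k$. Call the resulting process $z$ and its law $\nu$.

\emph{Copying.} Mark every integer independently with probability $p$. A mark is \emph{isolated} if there is no other mark within distance $6N$. For every isolated mark $k$, first replace by $0$ the signs of the level $l$ symbols of $z$ in $[k+N,k+2N)$. Then copy the word in $[k,k+3N)$ onto $[k+3N,k+6N)$. We call $[k,k+6N)$ a \emph{block}, and the middle thirds of its two halves its \emph{cores}. Different blocks are disjoint. The resulting process is $y^i$.

The symbol $y^i_k$ depends only on the randomness at positions within distance $R_i=12(N_1+\dots+N_i)$ of $k$. Its level has the same law as that of $y_0^0$, because the marks are independent of $y^0$.

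\begin{lemma}\label{stage}
Given the earlier stages and $\kappa_i$, there are arbitrarily large $N=N_i$ such that, for all $x$ in a set of $\mu_i$-measure at least $1-2^{-i}$, the set $B=B(x)$ satisfies
$$
\mu_i(B\cap T^{-3N}B)\ge\tfrac9{20}\,\mu_i(B)>0.
$$
\end{lemma}

\begin{proof}
Let $S(x)$ be the number of $k<N$ with $x_k=(l,\pm1)$. Call $x$ \emph{good} if
$$
S(x)\ge\kappa2^{-l}N,\qquad\nu(P(x))>0,\qquad\mu_i(P(x))\le N\nu(P(x)).
$$
The process $z$ is finitely dependent and does not depend on $N$, and its symbols $(l,\pm1)$ have total frequency at least $2\kappa2^{-l}$. So the first condition holds with $\nu$-probability tending to $1$. The sets $P(x)$ form a finite partition, so the other two fail with $\nu$-probability at most $1/N$. The processes $z$ and $y^i$ differ on $[0,N)$ with probability at most $7Np\le7/N$. Hence the $\mu_i$-measure of the good points tends to $1$ as $N\to\infty$.

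Let $x$ be good. With probability $p(1-p)^{12N}\ge p/2$ there is an isolated mark at $-N$. In that case $[0,N)$ is a core, and $y^i\in B$ if and only if $z\in P(x)$. Therefore
$$
\mu_i(B)\ge\tfrac p2\,\nu(P(x)).
$$
Let $Q$ be the event that $[0,N)$ meets a core. Condition on $y^{i-1}$ and on the marks, which determine $Q$ and decide whether $y^i\in P(x)$. Outside $Q$, the symbols $y^i_0,\dots,y^i_{N-1}$ are symbols of $z$ taken from $N$ distinct positions. For $y^i$ to lie in $B$, each of $S(x)$ different noise variables must then avoid one prescribed nonzero value. Hence $\PP(\{y^i\in B\}\setminus Q)\le(1-\kappa)^{S(x)}\mu_i(P(x))$, and
$$
\frac{\PP(\{y^i\in B\}\setminus Q)}{\mu_i(B)}\le\frac{2N^3}{\beta_{26N}}\,(1-\kappa)^{\kappa2^{-l}N}.
$$
Since $\beta_k$ is monotone and not exponentially small, the right side is less than $\frac1{10}$ for infinitely many $N$.

On $Q$ the interval $[0,N)$ lies in one half of a block. A visit to $B$ at time $0$ is then accompanied by a visit at time $3N$ or $-3N$. By stationarity, $2\mu_i(B\cap T^{-3N}B)\ge\frac9{10}\mu_i(B)$.
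\end{proof}

\begin{proof}[Proof of Theorem~\ref{alpha}]
We choose $\kappa_i$ and then $N_i\ge R_{i-1}$ successively, as in Lemma~\ref{stage}. Thus $R_i\le13N_i$, where $R_0=0$. We have
$$
\PP(y^i_0\ne y^{i-1}_0)\le2\kappa_i+6/N_i,
$$
and this can be made smaller than any positive number determined by the earlier stages. We make these probabilities summable, so that every coordinate is almost surely eventually constant. Let $y$ be the limit process and $\mu$ the law of $(y_k)_{k\ge0}$.

The conclusion of Lemma~\ref{stage} involves finitely many sets and finitely many coordinates. We can therefore make the changes after stage $i$ so small that
\begin{equation}\label{pairs}
\mu(B\cap T^{-3N_i}B)\ge\tfrac25\,\mu(B)>0,\qquad B=B(x),
\end{equation}
holds on a set of $x$ of $\mu$-measure at least $1-2^{1-i}$. Then almost every $x$ satisfies \eqref{pairs} for all large $i$.

\medskip
\noindent\textbf{The mixing rate.} Let $\theta_k$ collect $y_k^0$ and all the noise variables and marks at position $k$. Then $\theta=(\theta_k)$ is i.i.d.\ and $y=y(\theta)$. Obtain $\theta^-$ from $\theta$ by resampling the positions $k\ge0$, and $\theta^+$ by independently resampling the positions $k<0$. The sequences $\theta^-$ and $\theta^+$ are independent.

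Given $g$, let $i$ be maximal with $R_i\le g$. Then $y^i(\theta)$ agrees with $y^i(\theta^-)$ on $k<-g$, and with $y^i(\theta^+)$ on $k\ge g$. Suppose that for every $j>i$ none of $\theta,\theta^-,\theta^+$ has a mark of stage $j$ in $[-20N_j,20N_j]$. Since $g<13N_j$, all blocks of stage $j$ then avoid $[-g,g]$, and the blocks on either side are determined by the marks on that side. The noise acts on each position separately. So both agreements persist through all later stages. It follows that
$$
\alpha(2g+1)\le\alpha(2g)\le123\sum_{j>i}N_jp_j\le123\,\beta_{2g+1}\sum_j\frac1{N_j},
$$
where we used $2g+1\le26N_j$. The last sum is finite, so $\alpha(k)=\mathcal O(\beta_k)$.

In particular $\mu$ has trivial tail. Hence it is ergodic, and each of the nontrivial partitions $\mathcal P_l$ generates a process of positive entropy. Moreover $h\le H_\mu(\cA)<\infty$.

\medskip
\noindent\textbf{Failure of the Poisson law.} Let $2^{-l}<\epsilon\le2^{1-l}$. Consider $B=\bna$ with $n=N_i-l+1$, along the stages with $l_i=l$. Since $B\subset P(x)$, the Shannon--McMillan--Breiman theorem gives $N_i\mu(B)\to0$ for almost every $x$. Let $m=\lfloor1/\mu(B)\rfloor$. The last visit to $B$ in $[1,m]$ either occurs after time $m-3N_i$ or is not followed by a visit $3N_i$ steps later. By~\eqref{pairs},
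$$
\mu(W_{B,m}\ge1)\le3N_i\mu(B)+m\,\mu(B\setminus T^{-3N_i}B)\le\tfrac35+o(1).
$$
Since $\frac35<1-e^{-1}$, the sequence $(\bna)_n$ is not Poissonian.
\end{proof}

\end{document}
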